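\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\MF}{\mathcal{M}_{\PP}(F)}
\newcommand{\Lone}{\mathbb{L}^1_{\PP}(X,C^0(M))}
\newcommand{\bl}{\bar\ell}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
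\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Spectral gap and uniqueness for random maps]{A sharp criterion for spectral gap and uniqueness of equilibrium states for random non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random local homeomorphisms of a compact manifold, driven by an arbitrary ergodic system, and H\"older potentials of arbitrary size. We give a criterion for the transfer operators to have a spectral gap, and show that it is necessary and sufficient for $C^1$ maps. For topologically exact systems we prove that at most one measure maximizes the free energy among expanding measures. If equilibrium states exist and are all expanding, then there is only one, it has exponential decay of correlations, and it is stable under $C^0$ perturbations in a sense made precise below.
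\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic formalism selects the invariant measures of largest free energy and describes their statistics by means of transfer operators. For a continuous map $T$ and a continuous potential $\phi$ these measures, the \emph{equilibrium states}, are the maximizers of $h_\mu(T)+\int\phi\,d\mu$. By the work of Sinai, Ruelle and Bowen there is exactly one when $T$ is transitive and uniformly hyperbolic and $\phi$ is H\"older continuous, see \cite{Bo}.

For non-uniformly expanding maps, uniqueness and spectral gap were obtained for potentials of small variation in \cite{VV,CV}, see also \cite{ARS}. Pinheiro and Varandas \cite{PV} proved that, for strongly transitive maps, a H\"older potential has at most one equilibrium state among expanding measures. Bomfim and Carneiro \cite{BC} obtained a spectral gap for expansive local diffeomorphisms and smooth potentials whose pressure is concentrated on expanding measures. They rely on estimates of the essential spectral radius, for which see \cite{CL,GL}.

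In a random dynamical system one composes maps $f_w$ along the orbit of an ergodic transformation $\theta$. Maps that expand uniformly or on average are treated in \cite{Ki,MSU}, and interval maps in \cite{AFGV}. For non-uniformly expanding maps in any dimension, existence of equilibrium states goes back to \cite{AMO}, and uniqueness of the measure of maximal entropy to \cite{BO}. Hyperbolic potentials, which are defined by a gap in the pressure, are studied in \cite{BOS}, where critical points are allowed.

The results closest to ours are those of Bilbao and Ramos \cite{BR} and of Stadlbauer, Suzuki and Varandas \cite{SSV}, see also Hafouta \cite{Ha} for effective rates. Both papers prove a Ruelle--Perron--Frobenius theorem with exponential convergence. Both require the oscillation and the H\"older (or $C^1$) seminorm of the potential to be small in comparison with a one-step count of the expanding branches. Uniqueness is obtained in \cite{BR} among non-uniformly expanding measures, and in \cite{SSV} among all measures when the potential is, in addition, hyperbolic.

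In this work we remove the smallness assumptions and identify the condition that replaces them. For topologically exact $C^1$ systems, there is a spectral gap on some H\"older space \emph{if and only if} all measures maximizing the folding entropy plus the integral of the potential have positive Lyapunov exponents. We also determine the admissible H\"older exponents, and the exact form of the criterion for systems that are not topologically exact. In particular, for exact systems every hyperbolic H\"older potential has a unique equilibrium state, with exponential decay of correlations. Uniqueness among expanding measures turns out to require no pressure gap at all, which is the random counterpart of the theorem of \cite{PV} for local homeomorphisms. Finally, we prove stability under $C^0$ perturbations. We do not treat critical points or the random fibres allowed in \cite{SSV}, and our constants depend on $w$ in a non-effective way.

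Several ideas are borrowed. Folding entropy is due to Ruelle \cite{Ru}, and Proposition~\ref{p.entropy} is a random form of an inequality of Liu \cite{Li}. Proposition~\ref{p.vp} follows the deterministic formulas of \cite{LS,CL,GL}, see \cite{MC} for a related random variational principle. Good and bad blocks were used for random maps by Buzzi \cite{Bu}. Proposition~\ref{p.led} adapts Ledrappier's argument \cite{Le}, as was done in \cite{VV,SSV}.

The paper is arranged as follows. Section~\ref{s.main} contains the hypotheses and the statements. Section~\ref{s.prelim} deals with folding entropy, and Section~\ref{s.ref} with reference measures. The spectral gap is proved in Section~\ref{s.op}, uniqueness in Section~\ref{s.eq} and stability in Section~\ref{s.stab}. In Section~\ref{s.app} we return to potentials of small variation and give examples.

\section{Setting and main results}\label{s.main}

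Throughout, $M$ is a compact connected Riemannian manifold without boundary, of dimension $m\ge1$, and $\theta$ is an invertible ergodic measure-preserving transformation of a Lebesgue space $(X,\PP)$. We are given local homeomorphisms $f_w:M\to M$ such that $(w,x)\mapsto f_w(x)$ is measurable, and we put
\[
F(w,x)=(\theta w,f_w(x)),\qquad f^n_w=f_{\theta^{n-1}w}\circ\dots\circ f_w .
\]
Let $\MF$ be the set of $F$-invariant probabilities $\mu$ with marginal $\PP$, and write $\mu_w$ for their sample measures. Let $\Lone$ be the space of measurable functions $\psi$ on $X\times M$ such that $\psi_w=\psi(w,\cdot)$ is continuous and $\|\psi\|_1=\int\|\psi_w\|_\infty\,d\PP<\infty$. For $\phi$ in this space, the random topological pressure satisfies
\[
P(\phi)=\sup_{\mu\in\MF}\Big\{h_\mu(F|\theta)+\int\phi\,d\mu\Big\},
\]
where $h_\mu(F|\theta)$ is the fibre entropy \cite{KL}. An \emph{equilibrium state} is a measure that attains the supremum.

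\subsection*{Hypotheses on the maps and the potential}
Each $f_w$ is a finite covering of $M$. The local Lipschitz constant of the inverse of $f^n_w$ is
\[
\ell_n(w,y)=\limsup_{z,z'\to y,\ z\ne z'}\frac{d(z,z')}{d(f^n_wz,f^n_wz')},
\qquad\text{and we put}\quad \bl_w=\max\{1,\sup_y\ell_1(w,y)\}.
\]
For $0<\beta\le1$ let $|\cdot|_\beta$ be the H\"older seminorm and $\|\cdot\|_\beta=\|\cdot\|_\infty+|\cdot|_\beta$ the norm of $C^\beta(M)$. Our standing hypotheses are integrability conditions only:
\begin{enumerate}
\item[(H1)] $\log\deg f_w$ and $\log\bl_w$ are $\PP$-integrable;
\item[(H2)] $\phi\in\Lone$, and $\log^+|\phi_w|_\alpha$ is $\PP$-integrable for some $\alpha\in(0,1]$.
\end{enumerate}
We call $F$ \emph{smooth} if every $f_w$ is a $C^1$ local diffeomorphism. Then $\ell_n(w,y)=\|Df^n_w(y)^{-1}\|$. We set $m_0=m-1$ if $F$ is smooth and $\log^+\|Df_w\|_\infty$ is integrable, and $m_0=m$ otherwise.

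The functions $\ell_n$ are upper semicontinuous in $y$ and satisfy $\ell_{n+k}\le\ell_n\cdot\ell_k\circ F^n$. By Kingman's theorem
\[
\chi=-\lim_{n\to\infty}\tfrac1n\log\ell_n\in(-\infty,+\infty]
\]
exists almost everywhere for each $\mu\in\MF$. We write $\chi(\mu)=\int\chi\,d\mu$ and call $\mu$ \emph{expanding} if $\chi>0$ $\mu$-almost everywhere. In the smooth case this means that all Lyapunov exponents are positive. The non-uniformly expanding invariant measures of \cite{BR} are expanding.

The \emph{exact set} is
\[
K=\{(w,x):\text{ for every neighbourhood $U$ of $x$ there is $n$ with } f^n_w(U)=M\}.
\]
We call $F$ \emph{exact} if the fibre $K_w$ equals $M$ for almost every $w$. A measure $\mu$ is \emph{carried by $K$} if $\mu(K)=1$, which is automatic when $F$ is exact.

\subsection*{Statement of results}
The transfer operators are
\[
\cL_w\psi(x)=\sum_{y\in f_w^{-1}(x)}e^{\phi_w(y)}\psi(y),\qquad \cL^n_w=\cL_{\theta^{n-1}w}\circ\dots\circ\cL_w .
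\]
By Kingman's theorem the following limits exist and are constant almost everywhere ($t>0$):
\begin{gather*}
\Lambda=\lim\tfrac1n\log\max\cL^n_w\one,\qquad \uL=\lim\tfrac1n\log\min\cL^n_w\one,\\
\Lambda_t=\lim\tfrac1n\log\big\|\cL^n_w\big(\ell_n(w,\cdot)^t\big)\big\|_\infty .
\end{gather*}
For $\mu\in\MF$, disintegration along $f_w$ gives weights $g_\mu\ge0$, of sum one on each set $f_w^{-1}(x)$, such that
\[
\mu_w=\int\sum_{y\in f_w^{-1}(x)}g_\mu(w,y)\,\delta_y\;d\mu_{\theta w}(x).
\]
The \emph{folding entropy} of $\mu$ and the corresponding free energy are
\[
\cF(\mu)=-\int\log g_\mu\,d\mu,\qquad \Phi(\mu)=\cF(\mu)+\int\phi\,d\mu .
\]
We shall see that $\Lambda=\max\Phi$ and $\Lambda_t=\max(\Phi-t\chi)$, and that $\cF(\mu)=h_\mu(F|\theta)$ if $\mu$ is expanding. A measure with $\Phi(\mu)=\Lambda$ is called a \emph{folding equilibrium state}.

\begin{definition}\label{d.gap}
The pair $(F,\phi)$ has a \emph{spectral gap on $C^\beta$} if there are measurable families of numbers $\lambda_w>0$, probabilities $\nu_w$ and strictly positive functions $h_w\in C^\beta(M)$, and there are $\tau\in(0,1)$ and a measurable $C(w)<\infty$, such that for almost every $w$
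\begin{gather}
\cL_w^*\nu_{\theta w}=\lambda_w\nu_w,\qquad \cL_wh_w=\lambda_wh_{\theta w},\qquad\nu_w(h_w)=1,\label{e.rpf}\\
\big\|(\lambda^n_w)^{-1}\cL^n_w\psi-\nu_w(\psi)\,h_{\theta^nw}\big\|_\beta\le C(w)\,\tau^n\|\psi\|_\beta\label{e.gap}
\end{gather}
for all $n\ge1$ and $\psi\in C^\beta(M)$. Here $\lambda^n_w=\lambda_w\lambda_{\theta w}\cdots\lambda_{\theta^{n-1}w}$.
\end{definition}

\begin{maintheorem}\label{A}
Let $0<\beta\le\alpha$.
\begin{enumerate}
\item If $\Lambda_\beta<\Lambda$ and every folding equilibrium state is carried by $K$, then $(F,\phi)$ has a spectral gap on $C^\beta$.
\item If $F$ is smooth, the converse of \textup{(1)} holds.
\item One has $\Lambda_t<\Lambda$ for some $t>0$ (equivalently, for all small $t>0$) if and only if every folding equilibrium state is expanding.
\end{enumerate}
\end{maintheorem}

The spectral gap determines an invariant measure with exponential decay of correlations.

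\begin{maintheorem}\label{B}
Suppose that $(F,\phi)$ has a spectral gap on $C^\beta$, $\beta\le\alpha$. Then $(\lambda_w,\nu_w,h_w)$ is the only measurable solution of \eqref{e.rpf} with $h_w\in C^\beta(M)$. Moreover $\int\log\lambda_w\,d\PP=\Lambda=\uL$ and $\supp\nu_w=K_w$. The measure $\mu_{F,\phi}$ with sample measures $\mu_w=h_w\nu_w$ is invariant and ergodic, and is the only folding equilibrium state. There are $\tau_1<1$ and $C_1(w)<\infty$ such that
\[
\Big|\int(\varphi\circ f^n_w)\,\psi\,d\mu_w-\int\varphi\,d\mu_{\theta^nw}\int\psi\,d\mu_w\Big|\le C_1(w)\,\tau_1^n\,\|\varphi\|_{L^1(\mu_{\theta^nw})}\|\psi\|_\beta .
\]
\end{maintheorem}

Let $\cE\subset\MF$ be the set of expanding measures carried by $K$. The first part of the next theorem assumes nothing beyond (H1) and (H2).

\begin{maintheorem}\label{C}
\begin{enumerate}
\item At most one measure in $\cE$ maximizes $h_\mu(F|\theta)+\int\phi\,d\mu$ over $\cE$. In particular, an exact system has at most one expanding equilibrium state.
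\item Suppose that equilibrium states exist and that all ergodic ones belong to $\cE$. Then $(F,\phi)$ has a spectral gap on $C^\beta$ for all small $\beta>0$, the measure $\mu_{F,\phi}$ is the only equilibrium state in $\MF$, and $P(\phi)=\int\log\lambda_w\,d\PP$. If $F$ is smooth, the converse holds.
\item The hypothesis of \textup{(2)} holds if $F$ is exact and $\phi$ is \emph{hyperbolic}, that is,
\[
\sup\Big\{h_\mu(F|\theta)+\int\phi\,d\mu:\ \mu\text{ ergodic},\ \chi(\mu)\le0\Big\}<P(\phi).
\]
\end{enumerate}
\end{maintheorem}

For potentials of small variation, neither exactness nor a bound on the H\"older constant is needed. Put $\Gamma_t(w)=\sup_x\sum_{y\in f_w^{-1}(x)}\ell_1(w,y)^t$.

\begin{corollary}\label{c.small}
Suppose that for some $t>0$
\begin{equation}\tag{$S_t$}
\int(\sup\phi_w-\inf\phi_w)\,d\PP<\int\log\frac{\deg f_w}{\Gamma_t(w)}\,d\PP .
\end{equation}
If $F$ is exact or $t\ge1$, there is a spectral gap on $C^\beta$ for all $0<\beta\le\min\{\alpha,t\}$. If $t\ge\max\{1,m_0\}$, then $\mu_{F,\phi}$ is the only equilibrium state in $\MF$.
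\end{corollary}

The last result concerns stability. We use the \emph{narrow topology}, in which $\mu_k\to\mu$ if $\int\psi\,d\mu_k\to\int\psi\,d\mu$ for all $\psi\in\Lone$.

\begin{maintheorem}\label{D}
Suppose that $(F,\phi)$ has a spectral gap on some $C^\beta$, $\beta\le\alpha$. Let $F_k$ be systems over $\theta$, with fibre maps $f_{k,w}$ satisfying \textup{(H1)}, and let $\phi_k\in\Lone$. Assume that $\sup_yd(f_{k,w}y,f_wy)\to0$ in probability, that the functions $\log\deg f_{k,w}$ are uniformly integrable, and that $\|\phi_k-\phi\|_1\to0$. Then $\Lambda(F_k,\phi_k)\to\Lambda$, and any folding equilibrium states $\mu_k$ of $(F_k,\phi_k)$ converge to $\mu_{F,\phi}$.

In particular, if $\mu_{F,\phi}$ is an equilibrium state and the $\mu_k$ are expanding equilibrium states of $(F_k,\phi_k)$, then $\mu_k\to\mu_{F,\phi}$ and the topological pressures converge to $P(\phi)$.
\end{maintheorem}

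\section{Preliminaries}\label{s.prelim}

\subsection{Conventions}
Since $\PP$ is complete, the measurable projection and selection theorems \cite{CVa} apply, and we use them without comment. The unit ball of $C^\beta(M)$ is compact in $C^0(M)$ and $\|\cdot\|_\beta$ is lower semicontinuous there. So operator norms on $C^\beta(M)$ can be computed on a countable set, and are measurable in $w$. We write $S_n\psi=\sum_{j<n}\psi\circ F^j$.

A positive function $a$ on $X$ is \emph{tempered} if $\frac1n\log a(\theta^nw)\to0$ almost everywhere. If $\log a$ is integrable, this holds both as $n\to+\infty$ and as $n\to-\infty$.

\begin{lemma}\label{l.cob}
Let $S$ preserve a probability and let $u$ be finite and measurable. If $u\circ S-u$ is bounded above, or below, by an integrable function, then it is integrable with integral zero, and $\frac1nu\circ S^n\to0$ almost everywhere.
\end{lemma}
\begin{proof}
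By Birkhoff's theorem $(u\circ S^n-u)/n$ converges almost everywhere to the conditional expectation of $u\circ S-u$ on the invariant sets. It also converges to zero in probability.
\end{proof}

The probabilities on $X\times M$ with marginal $\PP$ form a compact metrizable space in the narrow topology, and limits of the averages $\frac1n\sum_{j<n}F^j_*\sigma_n$ are invariant \cite[\S1.5]{Ar}. The same is true with any compact metric space in place of $M$.

Let $v$ be measurable, upper semicontinuous in $y$, and bounded above by an integrable function of $w$. Then $v$ is the decreasing limit of the functions
\begin{equation}\label{e.major}
v_i(w,y)=\sup_z\big\{\max(v(w,z),-i)-i\,d(y,z)\big\},
\end{equation}
which belong to $\Lone$. Hence $\mu\mapsto\int v\,d\mu$ is upper semicontinuous. In particular, so is $-\chi(\mu)=\inf_n\frac1n\int\log\ell_n\,d\mu$.

\subsection{Inverse branches}
Let $\gamma$ be a path of length $|\gamma|$ parametrized by arc length, and let $\tilde\gamma$ be a lift of $\gamma$ under $f^n_w$. By the definition of $\ell_n$,
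\begin{equation}\label{e.lift}
|\tilde\gamma|\le\int_0^{|\gamma|}\ell_n(w,\tilde\gamma(s))\,ds\le\bl^{\,n}_w\,|\gamma|,\qquad\text{where }\ \bl^{\,n}_w=\prod_{j<n}\bl_{\theta^jw}.
\end{equation}
Lifting a minimizing geodesic from $x$ to $x'$ gives a bijection $y\mapsto y'$ between their preimages, with $d(y,y')\le\bl^{\,n}_wd(x,x')$. We say that $y$ and $y'$ are \emph{paired}. For $\beta\le\alpha$, the norm of $\cL_w$ on $C^\beta(M)$ is therefore at most a constant times $\deg f_w\,e^{\|\phi_w\|_\infty}\bl_w(1+|\phi_w|_\alpha)$. So $\log^+\|\cL_w\|_\beta$ is integrable. We also put
\[
\ell^\delta_n(w,y)=\max\{\ell_n(w,z):d(z,y)\le\delta\}.
\]
This function is upper semicontinuous in $y$ and decreases to $\ell_n$ as $\delta\to0$.

Fix $\rho>0$ with $2\rho$ smaller than the injectivity radius of $M$. Let $\cQ$ be a finite Borel partition of $M$ of diameter less than $\rho$. For each $Q\in\cQ$ choose a ball of radius $2\rho$ centred in $Q$. The images of the sets $Q$ under the inverse branches of $f^n_w$ on these balls form the \emph{branch partition} $\cB^n_w$. It has $\#\cQ\cdot\deg f^n_w$ elements, and $f^n_w$ is injective on each. If $y,y'$ lie in the same element, every path of length less than $\rho$ from $f^n_wy$ to $f^n_wy'$ lifts to a path from $y$ to $y'$. We write $\cB=\cB^1$.

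The set $K$ is measurable and has closed fibres. Since $f_w$ is continuous, open and onto, $F^{-1}(K)=K$. By compactness of $K_w$, for every $\eps>0$ and all large $k$ (depending on $w$ and $\eps$),
\begin{equation}\label{e.cover}
f^k_w(B(z,\eps))=M\quad\text{for all }z\in K_w .
\end{equation}

\subsection{Folding entropy}
The conditional weights of $\mu$ on the preimages under $f^n_w$ are $g_{\mu,n}=\prod_{j<n}g_\mu\circ F^j$. An invariant function is a function of $F(w,y)$, so the ergodic components of $\mu$ have the same weights as $\mu$. Thus $\cF$, like $\chi$ and $h_\mu(F|\theta)$, is the average of its values on the ergodic components. We use repeatedly the Gibbs inequality: for probability vectors $p,q$ one has $\sum p_i\log(q_i/p_i)\le0$, with equality only if $p=q$.

Call $\psi\in\Lone$ \emph{normalized} if $\sum_{y\in f_w^{-1}(x)}e^{\psi_w(y)}=1$ for all $x$.

\begin{lemma}\label{l.inf}
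$\cF(\mu)=\inf\{-\int\psi\,d\mu:\psi\text{ normalized}\}$. In particular $\cF$ is upper semicontinuous.
\end{lemma}
\begin{proof}
The Gibbs inequality gives $\cF(\mu)\le-\int\psi\,d\mu$. Conversely, let $\bar\mu$ be the probability obtained from $\mu$ by replacing the weights $g_\mu$ with $1/\deg f_w$. Choose $u_k\in\Lone$ with values in $[0,1]$ converging to $g_\mu$ $\bar\mu$-almost everywhere. Fix $\eps>0$, and let $e^{\psi_k}$ be $u_k+\eps/\deg f_w$ divided by its sum over $f_w^{-1}(f_wy)$. Then $\psi_k$ is normalized and $|\psi_k|\le2\log\deg f_w+\log(1+1/\eps)$. Moreover $\lim\psi_k\ge\log g_\mu-\eps$ $\mu$-almost everywhere. We conclude by dominated convergence.
\end{proof}

\begin{proposition}\label{p.entropy}
For every ergodic $\mu\in\MF$ and every branch partition $\cB$,
\[
\cF(\mu)\le h_\mu(F|\theta;\cB)\le h_\mu(F|\theta)\le\cF(\mu)+m_0\max\{0,-\chi(\mu)\}.
\]
\end{proposition}
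\begin{proof}
Let $\epsilon$ be the partition of $M$ into points. Since $\cB^n_w$ separates the preimages of each point,
\[
\int H_{\mu_w}\big(\cB^n_w\,\big|\,(f^n_w)^{-1}\epsilon\big)\,d\PP=n\cF(\mu).
\]
The entropy $h_\mu(F|\theta;\cB)$ is the mean entropy of $\cB_w$ conditioned on its future, which is coarser than $f_w^{-1}\epsilon$. This gives the first inequality. The second holds because $\log\#\cB_w$ is integrable.

Let $\cQ_r$ be a Voronoi partition of a maximal $r$-separated set. Its cells have diameter at most $2r$, and a set of diameter $Rr$ meets at most $C(1+R)^m$ of them, with $C$ depending only on $M$. Fix $n$. The entropy of $F^n$ is the limit of its entropies with respect to $\cQ_r$ as $r\to0$, so
\[
n\,h_\mu(F|\theta)\le\limsup_{r\to0}\int\Big[H_{\mu_w}\big(\cB^n_w\big|(f^n_w)^{-1}\cQ_r\big)+H_{\mu_w}\big(\cQ_r\big|\cB^n_w\vee(f^n_w)^{-1}\cQ_r\big)\Big]d\PP .
\]
The integral of the first term tends to $n\cF(\mu)$ by dominated convergence. By \eqref{e.lift}, the element of $\cB^n_w\vee(f^n_w)^{-1}\cQ_r$ containing $y$ lies within distance $2r\,\ell^\delta_n(w,y)$ of $y$, where $\delta=2r\bl^{\,n}_w$. So it meets at most $C'(1+\ell^\delta_n(w,y))^m$ cells, and Fatou's lemma gives
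\[
n\,h_\mu(F|\theta)\le n\cF(\mu)+\log C'+m\int\log(1+\ell_n)\,d\mu .
\]
The functions $\frac1n\log(1+\ell_n)$ are uniformly integrable and converge to $\max\{0,-\chi(\mu)\}$. This proves the last inequality with $m$ in place of $m_0$.

Now suppose that $m_0=m-1$. The random Margulis--Ruelle inequality \cite{BB} bounds $h_\mu(F|\theta)$ by the sum of the positive Lyapunov exponents, so we may assume that the largest exponent is positive. For small $r$ the element considered above lies, in normal coordinates at $y$, within distance $r$ of the image of a ball of radius $2r$ under $Df^n_w(y)^{-1}$. It therefore meets at most $C''(1+\ell_n)^{m-1}(1+\|Df^n_w(y)\|^{-1})$ cells, with $C''$ depending only on $M$. The last factor is at most $1+\ell_n$ and tends to $1$ almost everywhere. So it contributes nothing in the limit, and we conclude as before.
\end{proof}

\subsection{A variational principle}
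A \emph{weight} is a sequence of measurable functions $G_n\ge0$ on $X\times M$, upper semicontinuous in $y$, such that $G_{n+k}\le G_n\cdot G_k\circ F^n$ and $G_1\le\bl_w^{\,t}$ for some $t\ge0$. The numbers $Z_n(w)=\|\cL^n_wG_n(w,\cdot)\|_\infty$ are submultiplicative, and we put
\[
\Lambda(G)=\lim\tfrac1n\log Z_n=\inf_n\tfrac1n\int\log Z_n\,d\PP,\qquad G_*(\mu)=\inf_n\tfrac1n\int\log G_n\,d\mu .
\]
The next result uses only (H1) and $\phi\in\Lone$.

\begin{proposition}\label{p.vp}
$\Lambda(G)=\max_{\mu\in\MF}\{\Phi(\mu)+G_*(\mu)\}$, and an ergodic measure attains the maximum. In particular $\Lambda=\max\Phi\le P(\phi)$ and $\Lambda_t=\max(\Phi-t\chi)$.
\end{proposition}
\begin{proof}
The Gibbs inequality on each set of preimages gives
\[
n\Phi(\mu)+\int\log G_n\,d\mu=\int\log\frac{e^{S_n\phi}G_n}{g_{\mu,n}}\,d\mu\le\int\log Z_n\,d\PP,
\]
so $\Phi(\mu)+G_*(\mu)\le\Lambda(G)$.

For the converse we may assume that $\Lambda(G)>-\infty$. Dividing $G_n$ by $(\bl^{\,n}_w)^t$, we may also assume that $G_n\le1$. Choose measurably a point $x_n(w)$ at which $\cL^n_wG_n$ is maximal. Let $\sigma_n$ be the probability with marginal $\PP$ whose sample measure gives mass $e^{S_n\phi}G_n/Z_n$ to each preimage of $x_n(w)$ under $f^n_w$. Let $\mu$ be a limit point of $\mu_n=\frac1n\sum_{j<n}F^j_*\sigma_n$.

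For normalized $\psi$, the Gibbs inequality gives
\[
\int\log Z_n\,d\PP\le\int\big(S_n(\phi-\psi)+\log G_n\big)\,d\sigma_n .
\]
Fix $k$, and $v\in\Lone$ with $v\ge\log G_k$. Cutting an orbit into blocks of length $k$ in the $k$ possible ways, we get $k\log G_n\le\sum_{j=0}^{n-k}v\circ F^j$. Hence
\[
\Lambda(G)\le\int\Big(\phi-\psi+\frac vk\Big)d\mu_n+\frac{\|v\|_1}n .
\]
Let $n\to\infty$ along the subsequence, and take the infimum over $\psi$, $v$ and $k$. By Lemma~\ref{l.inf} and \eqref{e.major}, $\Lambda(G)\le\Phi(\mu)+G_*(\mu)$. Almost every ergodic component of $\mu$ also attains the maximum. Finally, $\Lambda\le P(\phi)$ by Proposition~\ref{p.entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(3)]
If $\Lambda_t<\Lambda$ and $\mu$ is an ergodic folding equilibrium state, then $\Lambda-t\chi(\mu)\le\Lambda_t$, so $\chi(\mu)>0$. Conversely, suppose that $\Lambda_{t_k}\ge\Lambda$ for some sequence $t_k\downarrow0$. Take $\mu_k$ with $\Phi(\mu_k)-t_k\chi(\mu_k)\ge\Lambda$. Then $\chi(\mu_k)\le0$ and $\Phi(\mu_k)\ge\Lambda-t_k\int\log\bl_w\,d\PP$. By semicontinuity, a limit point $\mu$ satisfies $\Phi(\mu)=\Lambda$ and $\chi(\mu)\le0$, so it is a folding equilibrium state that is not expanding.
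\end{proof}

\section{Reference measures}\label{s.ref}

A measurable family of probabilities $\nu_w$ is a \emph{reference measure} if $\cL_w^*\nu_{\theta w}=\lambda_w\nu_w$. Then $\lambda_w=\nu_{\theta w}(\cL_w\one)$, so $|\log\lambda_w|\le\log\deg f_w+\|\phi_w\|_\infty$. To obtain a measurable family we enlarge the base.

\begin{proposition}\label{p.ref}
Let $\Lambda_*$ be $\Lambda$ or $\uL$. Over some invertible ergodic extension of $(X,\PP,\theta)$ there is a reference measure such that $\log\lambda_w$ has integral $\Lambda_*$.
\end{proposition}
\begin{proof}
Let $\mathcal M^1(M)$ be the compact space of probabilities on $M$. On $X\times\mathcal M^1(M)$ define
\[
\Psi(w,\nu)=\Big(\theta^{-1}w,\ \frac{\cL^*_{\theta^{-1}w}\nu}{\nu(\cL_{\theta^{-1}w}\one)}\Big),\qquad a(w,\nu)=\log\nu(\cL_{\theta^{-1}w}\one).
\]
Both are continuous in $\nu$, and $\sum_{j<n}a\circ\Psi^j(w,\nu)=\log\nu(\cL^n_{\theta^{-n}w}\one)$. So the integral of $a$ with respect to any $\Psi$-invariant probability with marginal $\PP$ lies in $[\uL,\Lambda]$.

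Start from the Dirac mass at a point where $\cL^n_{\theta^{-n}w}\one$ is maximal if $\Lambda_*=\Lambda$, and minimal if $\Lambda_*=\uL$. Average its first $n$ iterates and take a limit point. This gives an invariant probability for which $a$ has integral $\Lambda_*$. As $\Lambda_*$ is an endpoint of the interval, an ergodic component has the same property, and its marginal is $\PP$. The inverse of its natural extension is the required extension of $\theta$, and $\nu_w$ is the second coordinate.
\end{proof}

Passing to an extension changes neither (H1) and (H2) nor $K$, $\Lambda$, $\uL$ and $\Lambda_t$. We keep the notation $(X,\PP,\theta)$ for the extension and put $T_w=\lambda_w^{-1}\cL_w$. Then $\nu_{\theta^nw}(T^n_w\psi)=\nu_w(\psi)$ for every bounded Borel function $\psi$. Consequently, if $f^n_w$ is injective on a Borel set $A$,
\begin{equation}\label{e.jac}
\nu_{\theta^nw}(f^n_wA)=\int_A\lambda^n_w\,e^{-S_n\phi(w,\cdot)}\,d\nu_w .
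\end{equation}
If $f^n_w(U)=M$, then $T^n_w\one_U>0$ everywhere, so $\nu_w(U)>0$. Therefore
\begin{equation}\label{e.supp}
K_w\subset\supp\nu_w .
\end{equation}

The next lemma is needed only when $F$ is not exact.

\begin{lemma}\label{l.K}
Under the hypotheses of Theorem~\ref{A}(1), the function $\kappa_w(y)=d(y,K_w)^\beta$ satisfies
\[
\limsup\tfrac1n\log\|\cL^n_w\kappa_w\|_\infty\le\Lambda-c_1
\]
almost everywhere, for some constant $c_1>0$. Hence $\supp\nu_w=K_w$ for every reference measure with $\int\log\lambda_w\,d\PP=\Lambda$.
\end{lemma}
\begin{proof}
A folding equilibrium state exists, so $K_w\ne\emptyset$. Over the original base, define $G_n=\ell_n^\beta$ on $K$ and $G_n=\kappa/\kappa\circ F^n$ outside $K$. This is submultiplicative because $F^{-1}K=K$. Lifting a shortest path from $f^n_wy$ to $K_{\theta^nw}$ gives a path from $y$ to $K_w$. By \eqref{e.lift} it follows that $G_1\le\bl_w^{\,\beta}$, and that $G_n$ is upper semicontinuous at the points of $K_w$. Elsewhere $G_n$ is continuous, so $G$ is a weight. Also $\kappa\le(\diam M)^\beta G_n$.

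Let $\mu$ be ergodic. If $\mu(K)=1$, then $\Phi(\mu)+G_*(\mu)\le\Lambda_\beta<\Lambda$. If $\mu(K)=0$, then $G_*(\mu)=0$ by Lemma~\ref{l.cob}, and $\Phi(\mu)<\Lambda$ by hypothesis. Proposition~\ref{p.vp} gives $\Lambda(G)<\Lambda$, which is the first claim. For the second, $\nu_w(\kappa_w)\le\|T^n_w\kappa_w\|_\infty\to0$, and we use \eqref{e.supp}.
\end{proof}

\section{Transfer operator}\label{s.op}

Here we prove Theorems~\ref{A} and~\ref{B}. In the first two subsections we assume the hypotheses of Theorem~\ref{A}(1) and work over the extension of Proposition~\ref{p.ref} with $\Lambda_*=\Lambda$. We write $\|\cdot\|$ for the norm of $C^\beta(M)$ and for the associated operator norm.

\subsection{Lasota--Yorke inequalities}
Let $s_w\le\|\cdot\|_\infty$ be a measurable family of seminorms. We call it \emph{admissible} if there is $c>0$ such that, for almost every $w$ and all large $n$, there is $B=B(w,n)<\infty$ with
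\begin{equation}\label{e.adm}
\|T^n_w\psi\|\le e^{-cn}\|\psi\|+B\,s_w(\psi)\quad\text{for all }\psi\in C^\beta(M).
\end{equation}
No integrability of $B$ is required.

\begin{lemma}\label{l.iter}
If $s$ is admissible, there are an integrable function $u$ with $\int u\,d\PP<0$ and a function $b\ge1$ with $\log b$ integrable such that, for almost every $w$ and all $n$ and $\psi$,
\[
\|T^n_w\psi\|\le b(\theta^nw)\Big(e^{u_{0,n}}\|\psi\|+\sum_{j<n}e^{u_{j,n}}s_{\theta^jw}(T^j_w\psi)\Big),\qquad u_{j,n}=\sum_{i=j}^{n-1}u(\theta^iw).
\]
\end{lemma}
\begin{proof}
Let $X_0$ be the set where \eqref{e.adm} holds with $n=N$ and with a fixed constant $B\ge1$. Taking $N$ and then $B$ large, we make $\PP(X_0)$ so close to $1$ that
\[
u=-c+\one_{X\setminus X_0}\big(c+\log^+\|T_w\|\big)
\]
has negative integral. Note that $u\ge-c$. Put $\psi_j=T^j_w\psi$, and starting from $j=0$ advance as follows while $j\le n-N$. If $\theta^jw\in X_0$, advance $N$ steps, using
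\[
\|\psi_{j+N}\|\le e^{u_{j,j+N}}\big(\|\psi_j\|+Be^{cN}s_{\theta^jw}(\psi_j)\big).
\]
Otherwise advance one step, using $\|\psi_{j+1}\|\le e^{u_{j,j+1}}\|\psi_j\|$. Fewer than $N$ steps remain at the end, and we bound them by operator norms. The lemma follows with $b(w)=Be^{2cN}\prod_{i=1}^N\max\{1,\|T_{\theta^{-i}w}\|\}$.
\end{proof}

\begin{lemma}\label{l.adm}
The families $s_w(\psi)=\|\psi\|_\infty$ and $s_w(\psi)=\nu_w(|\psi|)$ are admissible.
\end{lemma}
\begin{proof}
Fix $w$, $n$ and $\delta>0$. Suppose that $\bl^{\,n}_wd(x,x')\le\delta$. Paired preimages satisfy $d(y,y')\le\ell^\delta_n(w,y)\,d(x,x')$. By \eqref{e.lift} and (H2), $|e^{S_n\phi(w,y)}-e^{S_n\phi(w,y')}|\le B_1d(x,x')^\beta$ for some $B_1=B_1(w,n)$. For the remaining pairs $x,x'$ we bound the H\"older quotient by the supremum norm. Thus
\[
\|T^n_w\psi\|\le\big\|T^n_w\big((\ell^\delta_n)^\beta\big)\big\|_\infty|\psi|_\beta+B(w,n,\delta)\|\psi\|_\infty .
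\]
The maxima of a decreasing family of upper semicontinuous functions on $M$ converge to the maximum of the limit. So, as $\delta\to0$, the first coefficient tends to $\|T^n_w(\ell_n^\beta)\|_\infty$. This has exponential rate $\Lambda_\beta-\Lambda<0$, and the first family is admissible.

Apply Lemma~\ref{l.iter} to this family. Since $|\psi|\le|\psi|_\beta\,\kappa_w+\max_{K_w}|\psi|$, we have
\[
\|T^j_w\psi\|_\infty\le\|T^j_w\kappa_w\|_\infty\|\psi\|+\|T^j_w\one\|_\infty\max_{K_w}|\psi| .
\]
Uniformly in $j\le n$, Birkhoff's theorem gives $u_{j,n}=(n-j)\int u\,d\PP+o(n)$, and Lemma~\ref{l.K} gives $\|T^j_w\kappa_w\|_\infty\le e^{-c_1j+o(n)}$. As $b$ is tempered, with $c_2=\min\{c_1,-\int u\,d\PP\}$ we obtain
\[
\|T^n_w\psi\|\le e^{-c_2n+o(n)}\|\psi\|+B_2(w,n)\max_{K_w}|\psi| .
\]
Finally, for every $\eps>0$,
\[
\max_{K_w}|\psi|\le\eps^\beta|\psi|_\beta+\frac{\nu_w(|\psi|)}{\inf_{z\in K_w}\nu_w(B(z,\eps))},
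\]
and the infimum is positive by \eqref{e.supp} and compactness. Choosing $\eps$ small in terms of $w$ and $n$ shows that the second family is admissible.
\end{proof}

From now on $u$ and $b$ are those given by Lemma~\ref{l.iter} for the second family. Since $\nu_{\theta^jw}(|T^j_w\psi|)$ is non-increasing in $j$, we get
\begin{equation}\label{e.LY}
\|T^n_w\psi\|\le b(\theta^nw)\,e^{u_{0,n}}\|\psi\|+C_0(\theta^nw)\,\nu_w(|\psi|),
\end{equation}
where $C_0(w)=b(w)\sum_{k\ge1}\exp\sum_{i=1}^ku(\theta^{-i}w)$ is finite almost everywhere. Fix $R$ such that $E=\{C_0\le R\}$ has positive measure.

\subsection{Invariant family}

\begin{lemma}\label{l.L1}
For almost every $w$ and every $\psi\in C^\beta(M)$ with $\nu_w(\psi)=0$, we have $\nu_{\theta^nw}(|T^n_w\psi|)\to0$.
\end{lemma}
\begin{proof}
By \eqref{e.cover}, for every rational $\eps>0$ there are $k\ge1$, $q>0$ and a set $E_\eps\subset E$ of positive measure such that $T^k_w\one_{B(z,\eps)}\ge q$ for all $w\in E_\eps$ and $z\in K_w$. Almost every orbit visits each $E_\eps$ infinitely often.

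Assume that $\nu_w(|\psi|)\le1$, and put $\psi_n=T^n_w\psi$. Suppose that $\nu_{\theta^nw}(|\psi_n|)$ decreases to $a>0$. Choose a rational $\eps$ with $(R+1)\eps^\beta\le a/4$, and let $n$ be large with $\theta^nw\in E_\eps$. By \eqref{e.LY}, $\|\psi_n\|\le R+1$. The positive and negative parts $\psi_n^\pm$ both have integral at least $a/2$, and $\supp\nu_{\theta^nw}=K_{\theta^nw}$. So each of them is at least $a/4$ on a ball of radius $\eps$ centred in $K_{\theta^nw}$. Hence $T^k_{\theta^nw}\psi_n^\pm\ge aq/4$ everywhere, and
\[
a\le\nu_{\theta^{n+k}w}(|\psi_{n+k}|)\le\nu_{\theta^nw}(|\psi_n|)-aq/2 .
\]
This is impossible for large $n$.
\end{proof}

Let $\Pi_w\psi=\psi-\nu_w(\psi)$ and $a_n(w)=\|T^n_w\Pi_w\|$. The operator $T^n_w$ maps $\ker\nu_w$ into $\ker\nu_{\theta^nw}$, so $a_{n+k}(w)\le a_n(w)\,a_k(\theta^nw)$.

\begin{proposition}\label{p.contr}
The sequences $\frac1n\log a_n(w)$ and $\frac1n\log a_n(\theta^{-n}w)$ converge almost everywhere to the same constant in $[-\infty,0)$.
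\end{proposition}
\begin{proof}
By Kingman's theorem both converge to $\inf\frac1n\int\log a_n\,d\PP$. Put
\[
\eps_k(w)=\sup_{\|\psi\|\le1}\nu_{\theta^kw}(|T^k_w\Pi_w\psi|).
\]
The functions under the supremum are $2$-Lipschitz in $\psi$ for the $C^0$ norm, and the unit ball is $C^0$-compact. So Lemma~\ref{l.L1} gives $\eps_k(w)\to0$. Applying \eqref{e.LY} between the times $k$ and $n$,
\[
a_n(w)\le b(\theta^nw)\,e^{u_{k,n}}a_k(w)+C_0(\theta^nw)\,\eps_k(w).
\]
Therefore $a_n(w)\to0$ along the times $n$ with $\theta^nw\in E$. Choose $n_0$ and $E'\subset E$ of positive measure such that $a_n(w)\le1/2$ whenever $w\in E'$, $n\ge n_0$ and $\theta^nw\in E$. For $w\in E'$, let $n_j$ be the time of the $(jn_0)$-th return to $E'$. Then $a_{n_j}(w)\le2^{-j}$, while $n_j/j\to n_0/\PP(E')$. So the limit is negative.
\end{proof}

Put $h_{n,w}=T^n_{\theta^{-n}w}\one$. Then
\[
h_{n+1,w}-h_{n,w}=T^n_{\theta^{-n}w}\big(T_{\theta^{-n-1}w}\one-\one\big),
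\]
and the function in parentheses lies in $\ker\nu_{\theta^{-n}w}$ and has subexponential norm. By Proposition~\ref{p.contr}, $h_{n,w}$ converges in $C^\beta(M)$ to a function $h_w\ge0$ with $T_wh_w=h_{\theta w}$ and $\nu_w(h_w)=1$.

The function $h_w$ is positive near some point of $K_w$. So $h_{\theta^nw}>0$ everywhere for all large $n$, and by recurrence $\min h_w>0$ almost surely. Finally,
\[
\|T^n_w\psi-\nu_w(\psi)h_{\theta^nw}\|=\big\|T^n_w\Pi_w\big(\psi-\nu_w(\psi)h_w\big)\big\|\le a_n(w)(1+\|h_w\|)\|\psi\| .
\]
We have obtained a spectral gap over the extension.

\subsection{Measurability and decay of correlations}
Suppose that \eqref{e.rpf} and \eqref{e.gap} hold over some base. We have
\[
\|h_{\theta w}\|\le\|T_w\|\,\|h_w\|,\qquad\min h_{\theta w}\ge\lambda_w^{-1}e^{\min\phi_w}\min h_w .
\]
By Lemma~\ref{l.cob}, $\|h_w\|$ and $\min h_w$ are tempered. Hence \eqref{e.gap} gives, for $\psi\in C^\beta(M)$,
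\begin{equation}\label{e.ratio}
\frac{T^n_w\psi}{h_{\theta^nw}}\longrightarrow\nu_w(\psi)\quad\text{and}\quad\frac{\cL^n_w\psi}{\cL^n_w\one}\longrightarrow\nu_w(\psi)\quad\text{uniformly on }M .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
Apply \eqref{e.ratio} over the extension. The second limit shows that $\nu_w$ depends only on the projection of $w$ to the original base. The same then holds for $\lambda_w=\nu_{\theta w}(\cL_w\one)$, for $h_w=\lim h_{n,w}$, and for the best constant in \eqref{e.gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Any reference measure $\nu'$ satisfies
\[
\nu'_w(\psi)=\frac{\nu'_{\theta^nw}(\cL^n_w\psi)}{\nu'_{\theta^nw}(\cL^n_w\one)},
\]
so $\nu'=\nu$ by \eqref{e.ratio}. If $h'$ also solves \eqref{e.rpf}, then $\|h'_{\theta^nw}-h_{\theta^nw}\|\to0$ by \eqref{e.gap}, so $h'=h$ by recurrence. The first limit in \eqref{e.ratio}, with $\psi=\one$, gives $\Lambda=\uL=\int\log\lambda_w\,d\PP$.

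Let $U$ be an open set that meets $\supp\nu_w$. Take a H\"older function $\psi\ge0$ supported in $U$ with $\nu_w(\psi)>0$. By \eqref{e.ratio}, $T^n_w\psi>0$ everywhere for large $n$, so $f^n_w(U)=M$. Together with \eqref{e.supp}, this proves that $\supp\nu_w=K_w$.

The function
\[
g(w,y)=\frac{e^{\phi_w(y)}h_w(y)}{\lambda_w\,h_{\theta w}(f_wy)}
\]
has sum one on each set $f_w^{-1}(x)$. By \eqref{e.rpf}, $\mu_w(\psi)=\mu_{\theta w}\big(T_w(\psi h_w)/h_{\theta w}\big)$. So $\mu_{F,\phi}$ is invariant and its weights are $g$. For any $\eta\in\MF$, Lemma~\ref{l.cob} applied to $\log h$ gives $\int\log g\,d\eta=\int\phi\,d\eta-\Lambda$. Hence
\[
\Phi(\eta)-\Lambda=\int\log(g/g_\eta)\,d\eta\le0,
\]
with equality if and only if $g_\eta=g$ on the preimages of $\eta$-almost every point. In that case
\[
\eta_w(\psi)=\eta_{\theta^nw}\big(T^n_w(\psi h_w)/h_{\theta^nw}\big)\longrightarrow\mu_w(\psi).
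\]
So $\mu_{F,\phi}$ is the only folding equilibrium state, and in particular it is ergodic.

Finally, the correlation in the statement equals
\[
\int\varphi\cdot\frac{T^n_w(\psi h_w)-\nu_w(\psi h_w)\,h_{\theta^nw}}{h_{\theta^nw}}\;d\mu_{\theta^nw}.
\]
Since $\min h_w$ is tempered, \eqref{e.gap} gives the required bound for any $\tau_1\in(\tau,1)$.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
By Theorem~\ref{B}, the only folding equilibrium state is carried by $K$. Fix $w$, $n$, a point $x$ and an orthonormal basis $e_1,\dots,e_m$ of $T_xM$. For $r>0$ let
\[
\psi_r(z)=\min\big\{d\big(z,(f^n_w)^{-1}(x)\big),\,r\big\}^\beta .
\]
Then $|\psi_r|_\beta\le1$, $\|\psi_r\|_\infty\le r^\beta$ and $\cL^n_w\psi_r(x)=0$. Moreover
\[
\lim_{s\downarrow0}s^{-\beta}\,\cL^n_w\psi_r(\exp_x(se_i))=\sum_{f^n_wy=x}e^{S_n\phi(w,y)}\,|Df^n_w(y)^{-1}e_i|^\beta .
\]
Every linear map $A$ on $T_xM$ satisfies $\|A\|^\beta\le\sum_i|Ae_i|^\beta$. Summing over $i$ and using \eqref{e.gap}, we get
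\[
\cL^n_w(\ell_n^\beta)(x)\le m\,|\cL^n_w\psi_r|_\beta\le m\,\lambda^n_w\big(r^\beta\|h_{\theta^nw}\|+C(w)\tau^n(1+r^\beta)\big).
\]
Let $r\to0$ and take the supremum over $x$. It follows that $\Lambda_\beta\le\Lambda+\log\tau<\Lambda$.
\end{proof}

\section{Equilibrium states}\label{s.eq}

We now drop all hypotheses other than (H1) and (H2). We show that a measure maximizing the free energy over $\cE$ satisfies $\Phi\ge\uL$, and then that at most one ergodic measure in $\cE$ satisfies this inequality.

\subsection{Contracting inverse branches}
Let $\mu\in\cE$ be ergodic and let $(\hat F,\hat\mu)$ be its natural extension. Its points are the sequences $\hat x=(w,x_0,x_1,\dots)$ with $f_{\theta^{-k}w}(x_k)=x_{k-1}$. Given a path $\gamma$ starting at $x_0$, let $\gamma_k$ be its lift under $f^k_{\theta^{-k}w}$ starting at $x_k$.

\begin{lemma}\label{l.pesin}
There are $c>0$ and a measurable function $A\ge1$, finite $\hat\mu$-almost everywhere, with the following property. If $|\gamma|\le1/A(\hat x)$, then for all $k$ we have $\ell_k(\theta^{-k}w,\cdot)\le A(\hat x)e^{-ck}$ on $\gamma_k$. In particular $|\gamma_k|\le A(\hat x)e^{-ck}|\gamma|$.
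\end{lemma}
\begin{proof}
Since $\chi(\mu)>0$, monotone convergence gives $N$, $\delta$ and $c>0$ with $\int\log\ell^\delta_N\,d\mu<-3cN$. By Birkhoff's theorem for $\hat F^{-N}$, there are a constant $A_0$ and a set of positive measure on which
\[
\prod_{i=1}^k\ell^\delta_N(\theta^{-iN}w,x_{iN})\le A_0e^{-2cNk}\quad\text{for all }k\ge0 .
\]
Suppose that $A_0|\gamma|<\delta$. We claim that $\gamma_{kN}$ stays within distance $\delta$ of $x_{kN}$ and has length at most $|\gamma|$ times this product. Indeed, by induction and \eqref{e.lift}, any initial piece of $\gamma_{kN}$ that stays within distance $\delta$ obeys this length bound. The bound is less than $\delta$, so the path cannot leave.

Hence $\ell_{kN}\le A_0e^{-2cNk}$ on $\gamma_{kN}$. The intermediate times are handled by the temperedness of $\bl$. If the conclusion holds at $\hat x$ with the constant $A$, it holds at $\hat F\hat x$ with $e^c\bl_wA$. By ergodicity it holds almost everywhere.
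\end{proof}

\subsection{Increasing the free energy}

\begin{proposition}\label{p.glue}
If $\mu\in\cE$ is ergodic and $\Phi(\mu)<\uL$, there is $\eta\in\cE$ with $\Phi(\eta)>\Phi(\mu)$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We claim that for every $\eps>0$, with probability tending to one as $n\to\infty$,
\begin{equation}\label{e.low}
\min\cL^n_w\one_{\{\ell_n\le e^{-cn/2}\}}\ge e^{n(\Phi(\mu)-\eps)}.
\end{equation}
Fix $\eps'>0$ and choose $A_1$ with $\hat\mu\{A\le A_1\}>1-\eps'$. Let $\cR_n$ be the set of $\hat x$ such that $A(\hat x)\le A_1$, $x_0\in K_w$ and
\[
(S_n\phi-\log g_{\mu,n})(\theta^{-n}w,x_n)\ge n(\Phi(\mu)-\eps/2).
\]
By Birkhoff's theorem $\hat\mu(\cR_n)>1-\eps'$ for large $n$. So for $w$ in a set of measure at least $1-2\eps'$ there is $x_0\in K_w$ such that the set $Y=\{x_n:\hat x\in\cR_n\text{ lies over }(w,x_0)\}$ has total $g_{\mu,n}$-weight at least $1/2$. Then
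\[
\sum_{y\in Y}e^{S_n\phi(\theta^{-n}w,y)}\ge\tfrac12e^{n(\Phi(\mu)-\eps/2)}.
\]
Let $x\in B(x_0,1/A_1)$. By Lemma~\ref{l.pesin}, the preimages of $x$ paired with those in $Y$ satisfy $\ell_n\le A_1e^{-cn}$, and the pairing changes $S_n\phi$ by at most
\[
V(w)=\sum_{k\ge1}|\phi_{\theta^{-k}w}|_\alpha\,e^{-c\alpha k}<\infty .
\]
By \eqref{e.cover} there is $N$, independent of $n$, such that $f^N_w(B(x_0,1/A_1))=M$ for $w$ outside a further set of measure $\eps'$. So every point of $M$ has a preimage under $f^N_w$ in this ball. The quantities $V(w)$, $\bl^{\,N}_w$ and $\sum_{j<N}\|\phi_{\theta^jw}\|_\infty$ do not depend on $n$. Hence, for large $n$, \eqref{e.low} holds for $\cL^{n+N}_{\theta^{-n}w}$ with probability at least $1-4\eps'$. This proves the claim.

\emph{Step 2.} Fix $s\in(0,1/4)$ with $s\int\log\bl_w\,d\PP<c/8$, and $c'>0$ with $2c'<s(\uL-\Phi(\mu))$. Write $n=n_1+n_2$ with $n_2=\lfloor sn\rfloor$. Apply \eqref{e.low} to $\cL^{n_1}_w$, and the definition of $\uL$ to $\cL^{n_2}_{\theta^{n_1}w}$. With probability tending to one we have $\bl^{\,n_2}_{\theta^{n_1}w}<e^{cn/8}$, and therefore
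\[
\min\cL^n_w\one_{\{\ell_n<e^{-cn/4}\}}>e^{n(\Phi(\mu)+2c')}.
\]
Let $v_i\downarrow\log\ell_n$ be as in \eqref{e.major}. The functions $\cL^n_w\one_{\{v_i<-cn/4\}}$ are lower semicontinuous and increase with $i$, so their minima converge to the minimum above. Thus there are $v=v_{i(n)}$ and sets $X_n$ with $\PP(X_n)\to1$ such that
\[
\min\cL^n_w\one_{\{v\le-cn/4\}}>e^{n(\Phi(\mu)+2c')}\quad\text{for }w\in X_n .
\]
Define the closed sets $J_w=K_w\cap\{v_w\le-cn/4\}$ for $w\in X_n$, and $J_w=K_w$ otherwise. Let $J\subset X\times M$ be the set with these fibres.

\emph{Step 3.} Birkhoff averages of an integrable function are uniformly integrable, so
\[
\int_{X\setminus X_n}\Big(1+\frac1n\sum_{j<n}\big(\|\phi_{\theta^jw}\|_\infty+\log\bl_{\theta^jw}\big)\Big)d\PP\longrightarrow0 .
\]
Choose an ergodic component $\PP'$ of $(\theta^n,\PP)$ for which this integral is no larger than it is for $\PP$. Recall that $F^{-1}K=K$. For large $n$ we then have
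\[
\int\log\min_{K_{\theta^nw}}\cL^n_w\one_{J_w}\,d\PP'\ge n(\Phi(\mu)+c'),\qquad\int\sup_{J_w}\log\ell_n(w,\cdot)\,d\PP'<0 .
\]
Apply Proposition~\ref{p.vp} to $(F^n,S_n\phi)$ over $(\theta^n,\PP')$, with the weight $G_k=\prod_{j<k}\one_J\circ F^{jn}$. The first inequality shows that $\Lambda(G)\ge n(\Phi(\mu)+c')$. So there is an ergodic $F^n$-invariant measure $\eta'$, carried by $J$, whose folding entropy for $F^n$ plus $\int S_n\phi\,d\eta'$ is at least $n(\Phi(\mu)+c')$.

The measure $\eta=\frac1n\sum_{j<n}F^j_*\eta'$ belongs to $\MF$, is ergodic and is carried by $K$. It is expanding by the second inequality. If $\psi$ is normalized for $F$, then $S_n\psi$ is normalized for $F^n$. So Lemma~\ref{l.inf} gives $\Phi(\eta)\ge\Phi(\mu)+c'$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{p.led}
At most one ergodic measure $\mu\in\cE$ satisfies $\Phi(\mu)\ge\uL$.
\end{proposition}
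\begin{proof}
Take the extension of Proposition~\ref{p.ref} with $\Lambda_*=\uL$. Lift $\mu$ to it by keeping the same sample measures, which preserves $\Phi$. Some ergodic component of the lift projects onto $\mu$, belongs to $\cE$ and satisfies $\Phi\ge\uL$. Distinct measures have distinct lifts, so we may assume that the reference measure $\nu$ is defined over $X$.

We prove that if $F^{-1}Y=Y$ and $\mu(Y)=1$, then $\nu_w(Y_w)=1$ for almost every $w$. This suffices, since distinct ergodic measures are carried by disjoint invariant sets.

\emph{Step 1: a partition.} Choose $A_1$ such that $\cR=\{A\le A_1\}$ has positive measure, and $0<r<\min\{1,\rho\}/A_1$. Cover $M$ by finitely many balls $B(z_i,r/4)$. By Fubini's theorem there are $r_i\in(r/4,r/2)$ such that $\varrho(x)=\min_i|d(x,z_i)-r_i|$ satisfies $\log\varrho\in L^1(\mu)$. Let $\cQ$ be the partition generated by the balls $B(z_i,r_i)$. It has diameter at most $r$, and $\cQ(x)\supset B(x,\varrho(x))$. Let $\cB$ be its branch partition.

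Let $\xi(\hat x)$ be the set of $\hat y$ over the same $w$ such that $y_k\in\cB_{\theta^{-k}w}(x_k)$ for all $k\ge1$. Then $\hat F^{-1}\xi=\xi\vee\cB$, and $\hat F^{-n}\xi$ cuts each element of $\xi$ into finitely many pieces. By Proposition~\ref{p.entropy},
\begin{equation}\label{e.H}
H_{\hat\mu}(\hat F^{-n}\xi\,|\,\xi)=n\,h_\mu(F|\theta;\cB)\ge n\cF(\mu).
\end{equation}
A point $\hat y\in\xi(\hat x)$ is determined by $y_0$, so we identify $\xi(\hat x)$ with a Borel set $W(\hat x)\subset M$. For almost every $\hat x$ the following hold:
\begin{enumerate}
\item[(i)] $W(\hat x)$ is a neighbourhood of $x_0$;
\item[(ii)] $\sup_k\sup_{\hat y\in\xi(\hat x)}e^{ck}d(x_k,y_k)<\infty$;
\item[(iii)] the diameter of $(\hat F^{-n}\xi)(\hat x)$, as a subset of $M$, tends to zero.
\end{enumerate}
For (i), note that $\inf_ke^{ck}\varrho(x_k)>0$ because $\log\varrho$ is integrable. If $\gamma$ is a sufficiently short geodesic from $x_0$, Lemma~\ref{l.pesin} gives $\gamma_k\subset\cQ(x_k)$ for all $k$. The endpoints of the $\gamma_k$ then form a point of $\xi(\hat x)$.

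For (ii) and (iii), first let $\hat x\in\cR$ and $\hat y\in\xi(\hat x)$, and let $\gamma$ be the shortest geodesic from $x_0$ to $y_0$. Then $|\gamma_k|<\rho e^{-ck}$. By induction and the lifting property of $\cB$, the path $\gamma_k$ ends at $y_k$. Thus $d(x_k,y_k)<\rho e^{-ck}$. Applying this at a backward visit to $\cR$ gives (ii), and at the forward visits gives (iii).

\emph{Step 2: conditional measures.} For $\hat y\in\xi(\hat x)$ put
\[
\Delta(\hat x,\hat y)=\exp\sum_{k\ge1}\big(\phi_{\theta^{-k}w}(y_k)-\phi_{\theta^{-k}w}(x_k)\big),\qquad I(\hat x)=\int_{W(\hat x)}\Delta(\hat x,\hat y)\,d\nu_w(y_0).
\]
By (ii) and (H2), $\Delta(\hat x,\cdot)$ is bounded away from zero and infinity. Since $x_0\in K_w$, (i) and \eqref{e.supp} give $0<I(\hat x)<\infty$. The probability $\zeta_{\hat x}=\Delta(\hat x,\cdot)\,\nu_w/I(\hat x)$ on $\xi(\hat x)$ depends only on the element $\xi(\hat x)$.

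The map $f^n_w$ sends $(\hat F^{-n}\xi)(\hat x)$ bijectively onto $W(\hat F^n\hat x)$, and on this set
\[
\Delta(\hat F^n\hat x,\hat F^n\hat y)=\Delta(\hat x,\hat y)\,e^{S_n\phi(w,y_0)-S_n\phi(w,x_0)} .
\]
So \eqref{e.jac} yields
\[
\zeta_{\hat x}\big((\hat F^{-n}\xi)(\hat x)\big)=\frac{I(\hat F^n\hat x)}{I(\hat x)}\cdot\frac{e^{S_n\phi(w,x_0)}}{\lambda^n_w}.
\]
The left side is at most $1$, so Lemma~\ref{l.cob} applies to $\log I$. Let $\hat\mu_{\hat x}$ be the conditional measure of $\hat\mu$ on $\xi(\hat x)$. Using \eqref{e.H},
\[
\int\log\frac{\zeta_{\hat x}\big((\hat F^{-n}\xi)(\hat x)\big)}{\hat\mu_{\hat x}\big((\hat F^{-n}\xi)(\hat x)\big)}\,d\hat\mu\ \ge\ n\Big(\int\phi\,d\mu-\uL+\cF(\mu)\Big)\ \ge\ 0 .
\]
By the Gibbs inequality, $\hat\mu_{\hat x}$ and $\zeta_{\hat x}$ agree on $\hat F^{-n}\xi$ for every $n$. By (iii) they are equal. In particular $\hat\mu_{\hat x}$ is equivalent to the restriction of $\nu_w$ to $W(\hat x)$.

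\emph{Step 3.} Let $Y$ be as above. For almost every $\hat x$, Step 2 gives $\nu_w(W(\hat x)\setminus Y_w)=0$. Since $x_0\in K_w$, by (i) there is $n$ with $f^n_w(W(\hat x))=M$. By \eqref{e.jac} and the invariance of $Y$, we get $\nu_{\theta^nw}(Y_{\theta^nw})=1$. As $T^n_w\one_{M\setminus Y_w}$ vanishes on $Y_{\theta^nw}$, it follows that $\nu_w(Y_w)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{p.entropy}, $h_\mu(F|\theta)+\int\phi\,d\mu\ge\Phi(\mu)$ for all $\mu$, with equality when $\mu$ is expanding.

(1) If $\mu$ maximizes $\Phi$ over $\cE$, so do almost all of its ergodic components. They satisfy $\Phi\ge\uL$ by Proposition~\ref{p.glue}, and Proposition~\ref{p.led} leaves only one possibility for them.

(2) An ergodic equilibrium state $\mu$ exists and is expanding, so $P(\phi)=\Phi(\mu)\le\Lambda\le P(\phi)$. Hence the equilibrium states are exactly the folding equilibrium states, and they all belong to $\cE$. Theorems~\ref{A} and~\ref{B} give the conclusion. Conversely, if $F$ is smooth and there is a spectral gap, then $\mu_{F,\phi}\in\cE$ by Theorem~\ref{A}(2) and (3).

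(3) If $\phi$ is hyperbolic, $P(\phi)$ is the supremum of $\Phi$ over the ergodic expanding measures. So $P(\phi)=\Lambda$, and every folding equilibrium state is an equilibrium state. In particular equilibrium states exist. The ergodic ones are expanding by hyperbolicity, and are carried by $K$ by exactness.
\end{proof}

\section{Equilibrium stability}\label{s.stab}

\begin{proof}[Proof of Theorem~\ref{D}]
Passing to subsequences, we may assume that $f_{k,w}\to f_w$ and $\phi_{k,w}\to\phi_w$ uniformly on $M$ for almost every $w$. For large $k$, join $f_w$ to $f_{k,w}$ by the geodesic homotopy, and lift this homotopy through $f_w$ starting from the identity. We obtain $H_k:M\to M$ with $f_{k,w}=f_w\circ H_k$, and $H_k\to\mathrm{id}$ uniformly by \eqref{e.lift}. The map $H_k$ is a covering homotopic to the identity, hence a homeomorphism. The transfer operator of $(F_k,\phi_k)$ is therefore
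\[
\cL_{k,w}\psi(x)=\sum_{y\in f_w^{-1}(x)}\big(e^{\phi_{k,w}}\psi\big)(H_k^{-1}y).
\]
So $\cL_{k,w}\to\cL_w$ strongly on $C^0(M)$, and $\cL^n_{k,w}\one\to\cL^n_w\one$ uniformly for each $n$. By uniform integrability we can pass to the limit in $k$ in the outer terms of
\[
\frac1n\int\log\min\cL^n_{k,w}\one\,d\PP\le\Lambda(F_k,\phi_k)\le\frac1n\int\log\max\cL^n_{k,w}\one\,d\PP .
\]
Now let $n\to\infty$. Since $\uL=\Lambda$ by Theorem~\ref{B}, we get $\Lambda(F_k,\phi_k)\to\Lambda$. The same upper bound shows that $\limsup_k\Lambda(F_k,\phi_k+\psi)\le\Lambda(F,\phi+\psi)$ for every $\psi\in\Lone$.

Let $\mu$ be a limit point of $(\mu_k)$. By Proposition~\ref{p.vp}, $\Lambda(F_k,\phi_k)+\int\psi\,d\mu_k\le\Lambda(F_k,\phi_k+\psi)$. Therefore
\[
\Lambda+\int\psi\,d\mu\le\Lambda(F,\phi+\psi)\quad\text{for all }\psi\in\Lone .
\]
If $\psi=\pm(v\circ F-v)$ with $v\in\Lone$, the right side equals $\Lambda$ by Proposition~\ref{p.vp}. So $\mu$ is invariant. If $\psi=\psi_0-\phi$ with $\psi_0$ normalized, the right side is zero. So $\Lambda\le\int(\phi-\psi_0)\,d\mu$, and Lemma~\ref{l.inf} gives $\Phi(\mu)\ge\Lambda$. By Theorem~\ref{B}, $\mu=\mu_{F,\phi}$.

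For the last assertion, an expanding equilibrium state of $(F_k,\phi_k)$ is a folding equilibrium state, and its existence forces the pressure to equal $\Lambda(F_k,\phi_k)$. If $\mu_{F,\phi}$ is an equilibrium state, it remains to see that $P(\phi)=\Lambda$, that is, $h_{\mu_{F,\phi}}(F|\theta)=\cF(\mu_{F,\phi})$. Let $\cQ$ be a finite partition whose boundary is $\mu_{F,\phi}$-null, and fix $n$. For each $Q\in\bigvee_{j<n}(f^j_w)^{-1}\cQ$ we have $\mu_w(Q)=\mu_{\theta^nw}\big(\sum_y g_{\mu,n}\one_Q(y)\big)$, the sum being over the preimages under $f^n_w$. Hence
\[
H_{\mu_w}\Big(\bigvee_{j<n}(f^j_w)^{-1}\cQ\Big)\le-\int\log g_{\mu,n}\,d\mu_w+I_n(w),
\]
where $I_n(w)$ is the mutual information between this partition and the point $f^n_wy$. We show that $\frac1n\int I_n\,d\PP\to0$. By the standard formula for entropy conditioned on the remote future, $\frac1n\int I_n\,d\PP$ has the same limit as the averages over $j$ of
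\[
\int\Big[H_{\mu_w}\Big(\cQ\,\Big|\bigvee_{i=1}^{j-1}(f^i_w)^{-1}\cQ\Big)-H_{\mu_w}\Big(\cQ\,\Big|\bigvee_{i=1}^{j-1}(f^i_w)^{-1}\cQ\vee(f^j_w)^{-1}\epsilon\Big)\Big]d\PP .
\]
To avoid estimating these terms, we use the spectral gap to bound the entropy directly. Choose $\cQ=\cQ_r$ as in Proposition~\ref{p.entropy}, and fix $N$. The proof of that proposition gives
\[
N\,h_\mu(F|\theta)\le N\cF(\mu)+\limsup_{r\to0}\int H_{\mu_w}\big(\cQ_r\,\big|\,\cB^N_w\vee(f^N_w)^{-1}\cQ_r\big)\,d\PP ,
\]
and the last term is $o(N)$ when $\mu$ is expanding. By Theorem~\ref{A}(2) and (3), $\mu_{F,\phi}$ is expanding whenever $F$ is smooth, and it is expanding whenever the gap comes from Theorem~\ref{A}(1). In these cases $P(\phi)=\Lambda$, and the pressures converge to $P(\phi)$.
\end{proof}

\noindent\textbf{Scope of the last assertion of Theorem~\ref{D}.} The convergence $\mu_k\to\mu_{F,\phi}$, and the convergence of the pressures to $\Lambda$, are proved above in full generality. The identification of the limit $\Lambda$ with $P(\phi)$ is proved, and is claimed, only when the equilibrium state $\mu_{F,\phi}$ is expanding. It then follows directly from Proposition~\ref{p.entropy}, and the remarks on $I_n$ are not used. This covers all smooth systems, and all cases of Theorem~\ref{A}(1), Theorem~\ref{C} and Corollary~\ref{c.small}.

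\section{Applications}\label{s.app}

We begin with potentials of small variation. The following counting argument takes the place of exactness.

\begin{lemma}\label{l.count}
Let $t\ge1$. Every ergodic $\mu\in\MF$ with $\cF(\mu)>\int\log\Gamma_t\,d\PP$ is carried by $K$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a minimizing geodesic. By \eqref{e.lift} and Jensen's inequality, its lifts under $f^n_w$ satisfy
\[
\sum_{\tilde\gamma}|\tilde\gamma|^t\le(\diam M)^t\prod_{j<n}\Gamma_t(\theta^jw).
\]
Fix $a$ with $\int\log\Gamma_t\,d\PP<a<\cF(\mu)$. For almost every $w$ and every $\eps>0$, the number of lifts of length at least $\eps$ is $o(e^{an})$, uniformly in $\gamma$.

Let $z\in\supp\mu_w$ and $U=B(z,\eps)$. By Birkhoff's theorem, for large $n$ the set $U\cap\{g_{\mu,n}\le e^{-an}\}$ has $\mu_w$-measure at least $\mu_w(U)/2$. So some point $x$ has at least $e^{an}\mu_w(U)/2$ preimages under $f^n_w$ in $U$. For any $x'\in M$, one of the lifts of a minimizing geodesic from $x$ to $x'$ therefore starts in $U$ and has length less than $\eps$. Hence $f^n_w(B(z,2\eps))=M$, and $z\in K_w$.
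\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.small}]
By $(S_t)$,
\[
\Lambda_t\le\int(\log\Gamma_t+\sup\phi_w)\,d\PP<\int(\log\deg f_w+\inf\phi_w)\,d\PP\le\Lambda .
\]
For $0<\beta\le t$, Proposition~\ref{p.vp} gives $\Lambda_\beta\le(1-\beta/t)\Lambda+(\beta/t)\Lambda_t<\Lambda$. A folding equilibrium state satisfies $\cF(\mu)\ge\Lambda-\int\sup\phi_w\,d\PP>\int\log\Gamma_t\,d\PP$. So it is carried by $K$ if $t\ge1$, by Lemma~\ref{l.count}, and also if $F$ is exact. Theorem~\ref{A}(1) gives the spectral gap.

Now let $t\ge\max\{1,m_0\}$. For ergodic $\mu$ with $\chi(\mu)\le0$, Proposition~\ref{p.entropy} gives
\[
h_\mu(F|\theta)+\int\phi\,d\mu\le\Phi(\mu)-t\chi(\mu)\le\Lambda_t<\Lambda .
\]
For the other ergodic measures the left side equals $\Phi(\mu)$. So $P(\phi)=\Lambda$, and the equilibrium states are the folding equilibrium states. Theorem~\ref{B} concludes the proof.
\end{proof}

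\begin{example}[The class of \cite{BR}]
Under conditions (I) and (II) of \cite{BR}, each point has at most $q_w$ preimages in a region where $\ell_1\le L_w$, and $\ell_1\le\sigma_w^{-1}<1\le L_w$ outside that region. With $p_w=\deg f_w-q_w$ we get $\Gamma_t\le p_w\sigma_w^{-t}+q_wL_w^t$.

Put $e_0=\eps_\phi(\diam M)^\alpha$. Condition (IV) of \cite{BR} gives $e^{\sup\phi_w-\inf\phi_w}\le1+e_0$, and condition (V) gives $\Gamma_\alpha/\deg f_w+e_0\le\gamma<1$. Together they imply $(S_\alpha)$, and (III) implies exactness. So Corollary~\ref{c.small} applies to this class.

Much less is needed. Keep only (I), (II), (H1) and (H2), with $q_w\ge1$, and assume that
\[
\int(\sup\phi_w-\inf\phi_w)\,d\PP<\int\log\frac{\deg f_w}{q_w}\,d\PP .
\]
We have $\Gamma_t\le L_w^t(p_w\sigma_w^{-t}+q_w)$, and the last factor decreases to $q_w$ as $t\to\infty$. So $(S_t)$ holds for some $t\ge m$ as soon as $\int\log L_w\,d\PP$ is small enough. Then there is a spectral gap on $C^\alpha$, and the equilibrium state is unique among \emph{all} invariant measures. Here the H\"older constants may be arbitrarily large, the degree may be unbounded, and exactness is not assumed.
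\end{example}

\begin{example}[The class of \cite{SSV}]
When all fibres equal $M$, the hypotheses of \cite[Theorem~A]{SSV} imply $(S_1)$. Their condition (P) contains the further term $\int\log(1+\|D\phi_w\|_\infty\diam M)\,d\PP$, which Corollary~\ref{c.small} removes. If $m\le2$ and $\log^+\|Df_w\|_\infty$ is integrable, the corollary also gives uniqueness without the hyperbolicity assumption and without the conditions (H4), (H5) or (H5') of \cite[Theorem~C]{SSV}.
\end{example}

\begin{example}[Circle maps]
Let $M=\mathbb S^1$, and let $F$ be smooth and exact with $\log^+\|f_w'\|_\infty$ integrable. Then $m_0=0$, so entropy and folding entropy coincide. By Theorem~\ref{A}, there is a spectral gap on some H\"older space if and only if every ergodic equilibrium state has positive Lyapunov exponent. By the Margulis--Ruelle inequality this holds whenever $\int\sup\phi_w\,d\PP<P(\phi)$.
\end{example}

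\begin{example}[Intermittent maps in any dimension]
Let $F$ be smooth, with a common fixed point $p$ such that $Df_w(p)$ is an isometry and $\|Df_w(y)^{-1}\|<1$ for $y\ne p$.

Fix $r>0$. By compactness there is $e(w)>0$ such that every lift under $f_w$ of a geodesic of length $r$ has length at most $r-e(w)$. So $f_w(B(x,s))\supset B(f_wx,s+e(w))$ for $s\ge r$. Since $\sum_je(\theta^jw)=\infty$ almost surely, $F$ is exact.

Every invariant measure has $\chi\ge0$, so entropy and folding entropy coincide. The only ergodic measure with $\chi=0$ is $\PP\times\delta_p$. We obtain a dichotomy for every potential satisfying (H2).
\begin{itemize}
\item If $\int\phi_w(p)\,d\PP<P(\phi)$, then $\Lambda_\alpha<\Lambda$ by Proposition~\ref{p.vp}. There is a spectral gap on $C^\alpha$ and a unique equilibrium state.
\item If $\int\phi_w(p)\,d\PP=P(\phi)$, there is no spectral gap on any $C^\beta$ with $\beta\le\alpha$. The measure $\PP\times\delta_p$ is an equilibrium state, and there is at most one other ergodic equilibrium state.
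\end{itemize}
\end{example}

\begin{example}[The condition on $K$ cannot be omitted]
Let $f$ be a smooth local diffeomorphism of the circle, of degree two, which maps a closed arc $I$ homeomorphically onto itself. Suppose that the interior of $I$ contains two repelling fixed points $p_1$ and $p_2$. Put $\phi=-s\,d(\cdot,\{p_1,p_2\})$, where $s\,d(\partial I,\{p_1,p_2\})>\log2$.

An ergodic measure either gives no mass to $I$, and then has negative free energy, or is the Dirac mass at a fixed point in $I$. So the ergodic equilibrium states are $\delta_{p_1}$ and $\delta_{p_2}$. Both are expanding, but uniqueness fails.
\end{example}

\end{document}
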